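# A short proof that graphs of bounded merge-width are χ-bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy and Geniet proved that a graph with radius-2 merge-width at most $k$ and clique number at most $t$ has chromatic number at most $(t+1)!\,k^{2t-2}$. We give a one-page proof from the definitions, with the stronger bound $(t+1)!\,(2k-1)^{t-1}$. Its induction step uses one vertex partition and one greedy colouring. Two independent complements follow: the bound $(2k^2+k)^{t-1}$ also holds, and radius 2 cannot be replaced by radius 1. The latter answers a question of Bonamy and Geniet.

## 1. Introduction

Graphs are finite, simple and non-empty. Merge-width was introduced by Dreier and Toruńczyk [7]. A *merge sequence* for $G=(V,E)$ is a sequence $(\mathcal P_1,R_1),\dots,(\mathcal P_m,R_m)$ with the following properties.

- **(M1)** Each $\mathcal P_i$ is a partition of $V$. The partition $\mathcal P_1$ consists of singletons, $\mathcal P_m=\{V\}$, and each part of $\mathcal P_{i+1}$ is a union of parts of $\mathcal P_i$.
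- **(M2)** $R_1\subseteq\dots\subseteq R_m\subseteq\binom V2$.
- **(M3)** For all $A,B\in\mathcal P_i$, possibly equal, the pairs between $A$ and $B$ that are not in $R_i$ are either all edges or all non-edges.

Its *radius-$r$ width* is the largest number of parts of $\mathcal P_i$ met by a ball of radius $r$ in the graph $(V,R_{i+1})$, over all $i<m$. The minimum of this width over all merge sequences is $\operatorname{mw}_r(G)$. Throughout, $k$ and $t$ are positive integers.

### Previous results

The main theorem of Bonamy and Geniet is the following.

**Theorem** ([1, Theorem 1.2]). *If $\operatorname{mw}_2(G)\le k$ and $\omega(G)\le t$, then $\chi(G)\le (t+1)!\,k^{2t-2}$.*

It extends the χ-boundedness of classes of bounded twin-width [3], for which polynomial bounds are known [4]. To my knowledge, no other proof and no better bound has appeared. Bonamy and Geniet asked whether bounded $\operatorname{mw}_1$ already implies χ-boundedness [1, Question 1.4]. This is still recorded as open in [2].

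### What is new

The *quotient* of $G$ by a vertex partition has the parts as vertices, two parts being adjacent if some edge of $G$ joins them. A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ neighbours before it.

**Theorem 1.** *If $\operatorname{mw}_2(G)\le k$ and $\omega(G)=t\ge2$, then $V$ has a partition into $K_t$-free sets whose quotient is $(2k-1)t$-degenerate.*

**Corollary 2.** *If $\operatorname{mw}_2(G)\le k$ and $\omega(G)\le t$, then*
$$\chi(G)\le (t+1)!\,(2k-1)^{t-1}\le (t+1)!\,k^{2t-2}.$$

Section 2 contains the whole proof and uses no outside result.

For comparison, the induction step in [1] first passes to a minimal merge sequence and proves a lemma about such sequences. It then takes the maximal $K_t$-free parts and splits the edges into three graphs. One graph is coloured by induction and another greedily. For the third, the merge sequence is shown to remain valid and to be "structurally ω-bounded". A separate lemma colours graphs with such sequences, using a second partition and a second greedy colouring.

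Our proof needs no minimal sequences, no edge partition, no auxiliary class of sequences and no second partition. The new idea is to take the maximal parts that are both $K_t$-free and *covered by $t$ balls of radius 1*. The quotient of $G$ itself is then degenerate.

From [1] we keep the induction on $\omega$ and the use of a maximum clique to locate the edges outside $R_i$. We also keep the observation that the neighbours of a set lying in a ball of radius 1 lie in a ball of radius 2. Selecting the maximal parts with a given property is the "freezing" technique of [1, 3, 8]. Sparse quotients of another kind, with parts of bounded weak diameter, are obtained in [6] from merge-width at larger radii.

Sections 3 and 4 prove two complements, which are not needed for Corollary 2.

**Theorem 3.** *If $\operatorname{mw}_2(G)\le k$ and $\omega(G)\le t$, then $\chi(G)\le(2k^2+k)^{t-1}$.*

**Theorem 4.** *There are triangle-free graphs with $\operatorname{mw}_1\le4$ and arbitrarily large chromatic number.*

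We do not revisit the Erdős–Hajnal and neighbourhood complexity results of [1], and we do not settle polynomial χ-boundedness.

## 2. The proof

Fix a merge sequence for $G$ of radius-2 width at most $k$. Write $P_i(v)$ for the part of $\mathcal P_i$ containing $v$. Write $R_i[X]$ for the closed neighbourhood of a vertex or set $X$ in the graph $(V,R_i)$.

**Observation.** *If $uv\in E\setminus R_i$ and $P_i(u)$ contains a maximum clique $Y$ of $G$, then $P_i(v)\subseteq R_i[Y]$.*

Indeed, a vertex of $P_i(v)\setminus R_i[Y]$ would lie outside $Y$ and, by (M3), be adjacent to all of $Y$.

### Proof of Theorem 1

**The partition.** For $i<m$, call a part $A\in\mathcal P_i$ *good at time $i$* if
$$A\text{ is }K_t\text{-free}\qquad\text{and}\qquad A\subseteq R_{i+1}[X]\ \text{ for some } X\subseteq V \text{ with } |X|\le t.$$
Singletons are good at time 1. Let $\tau(v)$ be the last time $i$ at which $P_i(v)$ is good, and call $P_{\tau(v)}(v)$ a *block of time $\tau(v)$*. If $w$ lies in this block, then $P_i(w)=P_i(v)$ for all $i\ge\tau(v)$, so $\tau(w)=\tau(v)$. Hence the blocks partition $V$ into $K_t$-free sets.

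A block of time at least $i$ is a union of parts of $\mathcal P_i$. Therefore
$$\text{a ball of radius 2 in }(V,R_{i+1})\text{ meets at most }k\text{ blocks of time at least }i. \tag{1}$$

Order the blocks by non-increasing time, and fix a block $A$ of time $a$. It suffices to show that $A$ is adjacent to at most $(2k-1)t$ other blocks of time at least $a$.

Take a smallest set $X$ with $A\subseteq R_{a+1}[X]$. Then $|X|\le t$, and $R_{a+1}[x]$ meets $A$ for every $x\in X$. For $i\ge a$, let $A_i$ be the part of $\mathcal P_i$ containing $A$. Let $b$ be the last index for which $A_b$ is $K_t$-free. Then $a\le b<m$, and $A_{b+1}$ contains a $t$-clique $Y$. By the maximality of $a$,
$$A_i\not\subseteq R_{i+1}[Z]\qquad\text{whenever } a<i\le b\text{ and }|Z|\le t. \tag{2}$$

**Claim.** *Let $uv\in E\setminus R_{a+1}$ with $u\in A$ and $\tau(v)\ge a$. Then $v\in R_{b+1}[Y]$ and $\tau(v)\ge b$.*

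*Proof.* Put $u_a=u$. For $a<i\le b$, use (2) to choose $u_i\in A_i\setminus R_{i+1}[v]$. The vertices $u_{i-1},u_i$ both lie in $A_i$, and neither $u_{i-1}v$ nor $u_iv$ is in $R_i$. So by (M3), if $u_{i-1}v$ is an edge then so is $u_iv$. Thus $u_bv\in E\setminus R_{b+1}$, and the Observation gives
$$v\in P_b(v)\subseteq P_{b+1}(v)\subseteq R_{b+1}[Y]. \tag{3}$$

If $b=a$ we are done, so let $b>a$. If $P_b(v)$ contained a $t$-clique $Z$, the Observation applied from the other end of the edge $u_bv$ would give $A_b\subseteq A_{b+1}\subseteq R_{b+1}[Z]$, contrary to (2). So $P_b(v)$ is $K_t$-free. By (3) it is good at time $b$, and hence $\tau(v)\ge b$. ∎

**The count.** Let $B\ne A$ be a block of time at least $a$, and let $uv$ be an edge with $u\in A$ and $v\in B$.

- If $uv\in R_{a+1}$, then $B$ meets the ball of radius 2 in $(V,R_{a+1})$ around some $x\in X$. Each of these balls also meets $A$. By (1), there are at most $(k-1)t$ such blocks $B$.
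- If $uv\notin R_{a+1}$, then by the Claim $B$ meets $R_{b+1}[Y]$ and has time at least $b$. By (1), there are at most $kt$ such blocks $B$.

The total is at most $(2k-1)t$. ∎

### Proof of Corollary 2

We use induction on $t$. The case $t=1$ is trivial, and the bound increases with $t$, so we may assume $\omega(G)=t\ge2$.

Colour the quotient from Theorem 1 greedily, using at most $(2k-1)t+1\le(2k-1)(t+1)$ colours. Restricting a merge sequence to a subset of the vertices does not increase its width. So by induction, each block has a proper colouring with $t!\,(2k-1)^{t-2}$ colours.

Give each vertex the pair consisting of the colour of its block and its colour within the block. This is a proper colouring of $G$ with at most $(t+1)!\,(2k-1)^{t-1}$ colours. Finally, $2k-1\le k^2$. ∎

This completes the proof of the theorem of Bonamy and Geniet.

## 3. First complement: removing the factorial

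At the price of a second partition, the $t$-clique $Y$ can be replaced by a single edge. The reason is that one vertex of a maximum clique cannot be exchanged for two.

### Proof of Theorem 3

Assume that $G$ has an edge. We colour $V$ with $k(2k+1)$ colours so that no maximum clique is monochromatic. The theorem then follows by induction on $t$, applied to each colour class.

Keep the notation $P_i(v)$ and $R_i[X]$. We may assume $R_1=\emptyset$, since this affects neither (M1)–(M3) nor the width. For $v\in V$, define two times:

- $\alpha(v)$ is the last $i$ such that $P_i(v)$ is independent;
- $\beta(v)$ is the last $i$ such that $P_i(v)$ is independent and is contained in $R_{i+1}[z]$ for some vertex $z$.

Both times exist and are less than $m$. As in Section 2, the sets $P_{\alpha(v)}(v)$ partition $V$ into *α-blocks*, the sets $P_{\beta(v)}(v)$ partition $V$ into *β-blocks*, and (1) holds for each partition. We colour each partition greedily, in order of non-increasing time.

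- For an α-block $A$ of time $a$, fix an edge $x_Ay_A$ inside the part of $\mathcal P_{a+1}$ containing $A$. Give $A$ a colour not used on the previously coloured α-blocks that meet $R_{a+1}[\{x_A,y_A\}]$. By (1), $2k+1$ colours suffice.
- Give a β-block $B$ of time $b$ a colour not used on the previously coloured β-blocks that meet $R_{b+1}[B]$. This set contains $B$ and lies in a ball of radius 2 in $(V,R_{b+1})$. By (1), $k$ colours suffice.

Each vertex receives the pair of colours of its two blocks. Since β-blocks are independent, the second rule and (M2) give:
$$\text{if } uv\in E\cap R_{i+1}\text{ and }\beta(u),\beta(v)\ge i,\text{ then }u\text{ and }v\text{ have different colours.} \tag{4}$$

Suppose that a maximum clique $K$ is monochromatic. Its vertices lie in distinct α-blocks. Let $u\in K$ be the vertex whose α-block $A$ was coloured last, and put $a=\alpha(u)$. Take any $v\in K\setminus\{u\}$. Then $\alpha(v)\ge a$, and $v\notin R_{a+1}[\{x_A,y_A\}]$ by the first rule.

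We show that for every $i\le a+1$, some edge outside $R_i$ joins $P_i(u)$ to $P_i(v)$. For $i=1$, take $uv$. Suppose that the statement holds for some $i\le a$ but fails for $i+1$. The parts $P_i(u)$ and $P_i(v)$ are independent, and hence distinct. By (M3), each pair between them is in $R_i$ or is an edge. In both cases it is in $R_{i+1}$. So
$$P_i(u)\subseteq R_{i+1}[v]\qquad\text{and}\qquad P_i(v)\subseteq R_{i+1}[u].$$
Thus $\beta(u),\beta(v)\ge i$ and $uv\in R_{i+1}$, contradicting (4).

Now take $i=a+1$. We have $x_A,y_A\in P_{a+1}(u)$ and $v\notin R_{a+1}[\{x_A,y_A\}]$. So $v$ is distinct from $x_A$ and $y_A$, and by (M3) it is adjacent to both. As $v$ was arbitrary, $(K\setminus\{u\})\cup\{x_A,y_A\}$ is a clique larger than $K$, a contradiction. ∎

## 4. Second complement: radius 1 is not enough

Section 2 needs radius 2 only in the first case of the count. We now show that this use cannot be avoided. The examples combine two classical constructions: a version of Burling's construction [5], viewed as the game tree of on-line colouring as in [10], and line digraphs [9]. The new point is the bound on their merge-width.

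A *branch* of a rooted tree is a path from the root to a leaf. An *arc system* on a rooted tree is a set $D$ of ordered pairs of nodes $(p,q)$, called *arcs* with *tail* $p$, such that:

- $q$ is a proper ancestor of $p$ for every $(p,q)\in D$;
- for each node $q$, each branch contains at most one node $p$ with $(p,q)\in D$.

A node $q$ of a branch is *free* on that branch if the branch contains no such $p$. A colouring of the nodes is *proper* if the two ends of each arc have different colours.

**Lemma 5.** *For each $n\ge1$ there is a rooted tree $T_n$ with an arc system $D_n$ such that, in every proper colouring, some branch has $n$ free nodes of distinct colours.*

*Proof.* For $n=1$, take a single node. To build $(T_{n+1},D_{n+1})$, take a top copy of $(T_n,D_n)$. For each of its leaves, add a bottom copy whose root is a child of that leaf. Then consider each branch $\pi$ of a bottom copy and each set $S$, possibly empty, of nodes free on $\pi$. Add a child $w_{\pi,S}$ to the leaf of $\pi$, with arcs from $w_{\pi,S}$ to all nodes of $S$. Each branch of the new tree consists of a top branch, a bottom branch $\pi$ and one node $w_{\pi,S}$, so we obtain an arc system.

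Given a proper colouring, choose a top branch with a set $S_1$ of $n$ free nodes of distinct colours. In the bottom copy below it, choose a branch $\pi$ with such a set $S_2$.

If $S_1$ and $S_2$ use different sets of colours, then $S_1\cup S_2$ uses at least $n+1$ colours, and its nodes are free on the branch ending at $w_{\pi,\emptyset}$. Otherwise $S_1\cup\{w_{\pi,S_2}\}$ uses $n+1$ colours, and its nodes are free on the branch ending at $w_{\pi,S_2}$. ∎

### Proof of Theorem 4

For $n\ge2$, let $G_n$ have vertex set $D_n$, with an edge between any two arcs of the form $(p,q)$ and $(q,r)$.

**There is no triangle.** In a triangle, take an arc $(p,q)$ whose tail is deepest. The other two arcs must both have tail $q$, so they are not adjacent.

**The chromatic number is large.** Given a proper $c$-colouring of $G_n$, label each node with the set of colours of the arcs having that node as tail. For an arc $(p,q)$, its colour is in the label of $p$ but not in the label of $q$. So the labels form a proper colouring of the nodes, and Lemma 5 gives $2^c\ge n$.

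**A merge sequence.** Run a depth-first search on $T_n$. Each move changes one node from *unvisited* to *active*, or from active to *finished*. A node is *visited* if it is active or finished. Number the states $1,\dots,m$, so that all nodes are unvisited in state 1 and finished in state $m$. In state $i$, define $\mathcal P_i$ as follows:

- each arc with an unvisited tail is a singleton part;
- for each active node $p$, the arcs with tail $p$ form one part;
- all arcs with finished tails form one part.

Empty parts are omitted. Let $R_i$ be the set of edges of $G_n$ between arcs with visited tails. Conditions (M1) and (M2) are immediate.

We check (M3). If two parts, possibly equal, consist of arcs with visited tails, then all edges between them are in $R_i$. Now consider a singleton $\{(p,q)\}$ with $p$ unvisited. The descendants of $p$ are unvisited, so each neighbour $(o,p)$ is a singleton part. The node $q$ is not finished, so the set of arcs with tail $q$ is a union of parts. Hence the neighbourhood of $(p,q)$ is a union of parts, and (M3) holds.

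**The width is at most 4.** Fix $i<m$ and an arc $e=(p,q)$. If $p$ is unvisited in state $i+1$, then $R_{i+1}[e]=\{e\}$. Otherwise $q$ is already visited in state $i$, and every member of $R_{i+1}[e]$ is of one of four kinds:

1. the arc $e$ itself;
2. an arc with tail $q$;
3. an arc $(o,p)$ with $o$ finished in state $i$;
4. an arc $(o,p)$ with $o$ active in state $i$ or in state $i+1$.

The arcs of each of the first three kinds lie in a single part of $\mathcal P_i$. The nodes active in state $i$ or $i+1$ lie on one branch, so there is at most one arc of the fourth kind. Thus $R_{i+1}[e]$ meets at most four parts of $\mathcal P_i$, and $\operatorname{mw}_1(G_n)\le4$. ∎
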